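\documentclass[leqno,12pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theoremx}{Theorem}
\renewcommand{\theTheoremx}{\Alph{Theoremx}}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wh}{\widehat}
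\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Height}{ht}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Completions of excellent unique factorization domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every characteristic, which complete local rings are completions of excellent unique factorization domains. For a ring containing a field the only condition is normality, unless the ring is $F$-finite, in which case it must also be quasi-Gorenstein. In mixed characteristic there is instead an obstruction along the divisor of $p$. These statements follow from a description of all divisor class groups of excellent local rings with a given normal completion. In prime characteristic we also characterize the completions of excellent local domains and of excellent factorial splinters.
\end{abstract}

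\maketitle

\section{Introduction}

Let $(T,\fm,k)$ be a complete Noetherian local ring. Recall that a \emph{precompletion} of $T$ is a local ring $A$ with $\wh A\cong T$. Lech \cite{Lec86} showed that $A$ can be chosen to be a domain as soon as $T$ has positive depth and is torsion-free over its prime ring, and Heitmann \cite{Hei93} showed that depth at least two is then enough to make $A$ a unique factorization domain (UFD). Loepp and Simpson \cite{LS24} used Heitmann's method in prime characteristic to obtain noncatenary splinters, as well as weakly $F$-regular UFDs which fail to be Cohen--Macaulay. No excellent ring behaves like these last examples. In this article we ask how much freedom remains once $A$ is required to be excellent.

For domains of characteristic zero the answer is due to Loepp \cite{Loe03}. For UFDs it is necessary that $T$ be normal. As far as we know, sufficiency was available only in special cases even when $\mathbb{Q}\subseteq T$, such as dimension two (see \cite{Hei94}) and certain algebraic singularities \cite{PS94,BN11}. The closest general results are those of Bryk, Mapes, Samuels and Wang \cite{BMSW05} and of Fleming and Loepp \cite{FL20}. For normal $T\supseteq\mathbb{Q}$ with large residue field, they construct ``almost excellent'' UFDs, whose formal fibers are geometrically regular except possibly over some primes of height one.

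We solve the problem in all characteristics. One definition is needed for the statement. Suppose that $T$ is normal. A nonempty finite set $B$ of height one primes of $T$ is a \emph{block} if there is a single discrete valuation ring admitting, for each $P\in B$, a local homomorphism to $\wh{T_P}$ with ramification index one and separable residue field extension.

\begin{Theoremx}\label{thmA} (= Corollary \ref{cor:ufd})
A complete local ring $T$ is the completion of an excellent local UFD if and only if $T$ is normal and the following hold:
\begin{enumerate}
\item if $T$ has prime characteristic and is $F$-finite, then $T$ is quasi-Gorenstein, that is, $\omega_T\cong T$;
\item if $T$ has mixed characteristic $(0,p)$, then the minimal primes of $pT$ can be partitioned into blocks $B$ for which $\bigcap_{P\in B}P$ is principal.
\end{enumerate}
\end{Theoremx}

In particular, every complete normal local domain containing $\mathbb{Q}$ is the completion of an excellent UFD. When $p$ divides no multiplicity of the divisor of $p$, condition (2) just says that the components of each given multiplicity add up to a principal divisor (Corollary \ref{cor:tame}). It holds if $T/pT$ is reduced, but it can fail for a two-dimensional hypersurface (Example \ref{ex:mixed}).

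A precompletion $A$ of a normal ring $T$ is normal, and $\Cl(A)$ is naturally a subgroup of $\Cl(T)$ \cite[\S6]{Fos73}. We obtain Theorem \ref{thmA} by finding all of the subgroups which occur.

\begin{Theoremx}\label{thmB} (= Theorem \ref{thm:class})
Let $T$ be a complete normal local domain and let $G\subseteq\Cl(T)$ be a subgroup. Then $T$ has an excellent precompletion $A$ with $\Cl(A)=G$ if and only if the following hold:
\begin{enumerate}
\item if $T$ has prime characteristic and is $F$-finite, then $G$ contains the canonical class;
\item if $T$ has mixed characteristic $(0,p)$, then the minimal primes of $pT$ can be partitioned into blocks $B$ for which the class of $\sum_{P\in B}P$ lies in $G$.
\end{enumerate}
\end{Theoremx}

This answers the analogue for excellent rings of a question of Srinivas about local rings of complex varieties, for which we refer to \cite{BN11}. We do not assume that $T$ is algebraizable, and we make no claim about precompletions essentially of finite type over a field.

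The proof requires the prime characteristic case of the corresponding problem for domains. The theorem of \cite{Loe03} and its quasi-excellent version \cite{BELPT23} assume characteristic zero, where separability of the generic formal fiber is automatic; see also \cite[\S4]{CL04}.

\begin{Theoremx}\label{thmC} (= Theorem \ref{thm:domain})
A complete local ring $T$ of prime characteristic is the completion of an excellent local domain if and only if it is reduced and equidimensional. It is the completion of a quasi-excellent local domain if and only if it is reduced and is either equidimensional or not $F$-finite.
\end{Theoremx}

Finally, we obtain the excellent counterpart of the $F$-regular UFDs of \cite[Theorem D]{LS24}. The Gorenstein hypothesis made there turns out to be necessary in our setting exactly when $T$ is $F$-finite.

\begin{Theoremx}\label{thmD} (= Theorem \ref{thm:splinter})
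A complete local ring $T$ of prime characteristic is the completion of an excellent weakly $F$-regular UFD if and only if $T$ is weakly $F$-regular and is either Gorenstein or not $F$-finite. The same holds with the splinter property in place of weak $F$-regularity.
\end{Theoremx}

Our rings have the form $K\cap T$, where the field $K$ is built by transfinite adjunction in the manner of \cite{Hei93}. As in \cite{Hei94,Loe03}, most formal fibers are made trivial by making quotients of $A$ complete. The remaining fibers are controlled by a local Bertini theorem which imposes any collection of fewer than $|T|$ conditions at once (Proposition \ref{prop:bertini}). Its proof uses gap series in the style of Liouville, and derivations as in \cite{Fle77}. In the $F$-finite case an element cannot be adjoined by itself. We adjoin it together with all of its coordinates in a $p$-basis, which are the $\lambda$-functions of the theory of separably closed fields.

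\subsection*{Notational conventions and organization of the article}
Local rings are Noetherian, while quasi-local rings need not be. We write $\kappa(P)$ for the residue field at $P$ and $\Omega_R$ for the module of absolute differentials. The unit ideal has infinite height. If $\dim T\geq1$ then $|T|=|k|^{\aleph_0}$, and we call a set \emph{small} if its cardinality is less than this. We distinguish three cases:
\begin{itemize}
\item[(Z)] $T$ has characteristic zero, equal or mixed;
\item[(N)] $T$ has characteristic $p$ and $[k:k^p]=\infty$;
\item[(F)] $T$ has characteristic $p$ and $[k:k^p]<\infty$, so that $T$ is $F$-finite.
\end{itemize}
We use freely that a local ring with geometrically regular formal fibers is quasi-excellent, and that a local domain is universally catenary if and only if its completion is equidimensional \cite[\S\S31--32]{Mat86}.

Section \ref{sec:generic} produces the elements to be adjoined. Theorem \ref{thmC} is proved in Section \ref{sec:domain}, Theorems \ref{thmA} and \ref{thmB} in Section \ref{sec:ufd}, and Theorem \ref{thmD} in Section \ref{sec:splinter}. Section \ref{sec:questions} lists some open questions.

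\section{Generic elements of complete local rings}\label{sec:generic}

This section provides a substitute for the prime avoidance lemmas of \cite{Hei93}. Throughout, $T$ is a reduced complete local ring and $x\in\fm$ is a nonzerodivisor.

A \emph{$p$-basis} of an $F$-finite domain $R$ is a tuple $w=(w_1,\dots,w_n)$ such that the monomials $w^\alpha$ with $0\leq\alpha_i<p$ are a basis of $R$ over $R^p$. An $F$-finite field or DVR has a $p$-basis, and in such a ring $w$ is a $p$-basis exactly when $dw_1,\dots,dw_n$ is a basis of $\Omega_R$. For each power $q$ of $p$, every $t\in R$ has a unique expression
\[
t=\sum_{0\leq\alpha_i<q}t_\alpha^q\,w^\alpha,
\]
and we put $\lambda_q(t)=\lambda_q^w(t)=(t_\alpha)_\alpha$. The map $\lambda_q$ is additive and $\lambda_q(a^qt)=a\lambda_q(t)$. The entries of $\lambda_q(st)$ are polynomials over $\F_p$ in $w$, $\lambda_q(s)$ and $\lambda_q(t)$. This notation is used in case (F). \emph{In cases (Z) and (N) we always take $q=1$ and $\lambda_1(t)=t$.}

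\begin{definition}
Let $P$ be a prime for which $T_P$ is a field or a DVR, equipped with a $p$-basis in case (F), and let $F\subseteq\kappa(P)$ be a subfield. The \emph{defect} over $F$ of a finite tuple in $T_P$ is its length minus the transcendence degree of its residues over $F$. Equivalently, it is the height of the kernel of the evaluation map $F[Y]\to\kappa(P)$.

An element $t\in T_P$ is \emph{generic over $F$} if $\lambda_q(t)$ has defect zero over $F$ for every $q$ and if moreover, in case (N), the residue of $t$ does not lie in $\kappa(P)^p(F)$.
\end{definition}

Our candidates for generic elements are indexed by $k^\N$, which we give the product of the discrete topologies. Thus $Z\subseteq k^\N$ is discrete if, for each $c\in Z$, there is a bound on the first index at which any other $c'\in Z$ differs from $c$.

\begin{lemma}\label{lem:cover}
The space $k^\N$ is not the union of a small family of discrete subsets.
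\end{lemma}

\begin{proof}
Each member of a discrete set is singled out by a finite initial segment, so a discrete set has at most $\max(|k|,\aleph_0)$ members. This proves the lemma if $|k|<|k|^{\aleph_0}$. Otherwise the family has fewer than $|k|$ members, and we choose $c_1,c_2,\dots$ in turn. Whenever a set in the family has exactly one member beginning with $c_1,\dots,c_{m-1}$, we require $c_m$ to differ from the $m$th coordinate of that member. The resulting $c$ is an isolated point of none of the sets, so it belongs to none of them.
\end{proof}

Call $\delta\in T^r$ \emph{$C$-lacunary} if $\delta_i\in x^{n_i}T^\times$, where $n_1\geq C$ and $n_{i+1}\geq Cn_i$ for $i<r$. The next lemma says that such tuples behave like indeterminates. The height estimate in its proof is a variant of the familiar one for ideals of leading coefficients.

\begin{lemma}\label{lem:lacunary}
Let $Y=(Y_1,\dots,Y_r)$.
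\begin{enumerate}
\item Let $P$ be a prime with $x\notin P$ and let $0\neq f\in\kappa(P)[Y]$. For $C\gg0$, we have $f(\delta)\neq0$ for every $C$-lacunary $\delta$.
\item Let $T$ be a domain of dimension $d\geq2$ and let $I\subseteq T[Y]$ have height at least two. For $C\gg0$, there is no $C$-lacunary $\delta$ and height one prime $P\not\ni x$ such that $f(\delta)\in P+x^{Cn_r}T$ for all $f\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order monomials by comparing first the exponent of $Y_r$, then that of $Y_{r-1}$, and so on. Let $f_0Y^\gamma$ be the least term of a nonzero $f\in T[Y]$. Suppose that another monomial of $f$ differs from $Y^\gamma$ last in the variable $Y_i$. On substituting $\delta$, its exponent of $x$ exceeds that of $\delta^\gamma$ by at least $n_i-(\deg f)n_{i-1}$, where $n_0=1$. Hence for $C>\deg f$,
\begin{equation}\label{eq:least}
f(\delta)\in\delta^\gamma\bigl(f_0+x^{C-\deg f}T\bigr).
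\end{equation}
Part (1) follows by clearing denominators and applying \eqref{eq:least} and Krull's intersection theorem in $T/P$.

For (2), put $I_r=I$ and $I_{i-1}=(I_i:Y_i^\infty)|_{Y_i=0}$. If a prime $\fq$ contains $I_{i-1}$, then $(\fq,Y_i)$ has height $\Height\fq+1$ and strictly contains a minimal prime of $(I_i:Y_i^\infty)$. So $\Height I_{i-1}\geq\Height I_i$, and $I_0\subseteq T$ has height at least two. Choose $y_3,\dots,y_d\in\fm$ and $N\geq 1$ with $\fm^N\subseteq I_0+(y_3,\dots,y_d)$.

Every nonzero element of $I_0$ is $f_0$ for some $f\in I$. Fix finitely many $f\in I$ whose $f_0$ generate $I_0$. If $\delta$ and $P$ are as in (2), then \eqref{eq:least} and $x\notin P$ give $f_0\in P+x^{C-\deg f}T$. For large $C$ we get $\fm^N\subseteq P+(y_3,\dots,y_d)+\fm^{N+1}$. Nakayama's lemma gives $\dim T/P\leq d-2$, which is impossible in a complete local domain.
\end{proof}

Fix a lift $[c]\in T$ of each $c\in k$, and put $\nu(m,i)=(m^2+i)!$. If $k$ has characteristic $p$, let $[c]_m$ be $[c]$ raised to the power $p^{\nu(m+1,1)}$. Otherwise let $[c]_m=[c]$. Given a sequence $\varepsilon_1,\varepsilon_2,\dots$ in an ideal $J$, define for $c\in k^\N$
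\begin{equation}\label{eq:series}
\sigma(c)=\sum_{m\geq1}[c_m]_m\sum_{i=1}^m x^{\nu(m,i)}\varepsilon_i\in J.
\end{equation}

\begin{lemma}\label{lem:generic}
Let $J\subseteq T$ be an ideal, and let $\Sigma$ be a set of primes $P\not\ni x$ for which $T_P$ is a field or a DVR. For each $P\in\Sigma$ fix $u_P\in T_P$, a nonzero generator $b_P$ of $JT_P$, a subfield $F_P\subseteq\kappa(P)$, and in case (F) a $p$-basis of $T_P$. Assume that $\bigsqcup F_P$ is small. Then there is an $s\in J$ such that $u_P+s/b_P$ is generic over $F_P$ for all $P\in\Sigma$.

Moreover, let $T_0\ni x$ be an $x$-adically closed subring of $T$ such that $T_0$ is $\fm$-adically dense in $T$ and $T_0\cap J$ is $\fm$-adically dense in $J$. Then $s$ may be chosen in $T_0$.
\end{lemma}

\begin{proof}
All lifts $[c]$, and by Nakayama's lemma all generators $\varepsilon_i$ below, may be chosen in $T_0$. This will give the last statement.

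\emph{Cases (Z) and (N).} Let $\varepsilon_1,\dots,\varepsilon_r$ generate $J$. We take $s=\sum\tau_i\varepsilon_i$ and choose the $\tau_i$ in order. Given $P$, let $i$ be the last index for which $\varepsilon_i/b_P$ is a unit of $T_P$. The residue of $u_P+s/b_P$ has the form $a+b\tau_i$, where $b\neq0$ and $a$ depends only on the earlier choices. After adjoining $a$ and $b$ to $F_P$, it therefore suffices to find one $\tau\in T$ which is generic over every $F_P$.

In case (Z) let $\tau(c)=\sum[c_m]x^m$. In case (N) choose $\beta_1,\beta_2,\ldots\in k$ linearly independent over $k^p$ and let $\tau(c)=\sum[c_m^p\beta_m]x^{pm}$. The $\tau(c)$ are distinct modulo each $P$, so only a small set of them have a residue algebraic over some $F_P$. This settles (Z).

In case (N), let $E$ be generated over $\kappa(P)^p$ by a finite subset of $F_P$. Suppose that the residues of $\tau(c)$ and $\tau(c')$ lie in $E$, where $c,c'$ first differ at $m$. Dividing their difference by $x^{pm}$ gives an element of $E\cap(T/P)$ whose image in $k$ is $(c_m'-c_m)^p\beta_m$. The ring $E\cap(T/P)$ is integral over the complete local domain $(T/P)^p$ and lies in a finite extension of its fraction field, so it is a finite $(T/P)^p$-module. Its image in $k$ is thus finite dimensional over $k^p$, which bounds $m$. Hence the set of $c$ for which the residue of $\tau(c)$ lies in $E$ is discrete, and Lemma \ref{lem:cover} applies.

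\emph{Case (F).} Choose $\varepsilon_1,\varepsilon_2,\ldots\in J$ so that for each $q$ some initial segment $\varepsilon_1,\dots,\varepsilon_r$ generates $J$ over $T^q$. Fix $q$ and $r$, and suppose that $c,c'$ first differ at a large index $m$. Then $[c'_m]_m-[c_m]_m$ is the $q$th power of a unit, and $q$ divides each $\nu(m,i)$. Apart from the first $r$ terms at level $m$, all terms of $\sigma(c')-\sigma(c)$ lie in $x^{\nu(m,r+1)}J$. Expressing their sum in our generators yields
\begin{equation}\label{eq:difference}
\sigma(c')-\sigma(c)=\sum_{i=1}^r\delta_i^q\varepsilon_i,\qquad\delta_i\in x^{\nu(m,i)/q}T^\times .
\end{equation}
In particular $\delta$ is $m$-lacunary. Writing $t_c=u_P+\sigma(c)/b_P$, we have
\[
\lambda_q(t_{c'})=\lambda_q(t_c)+\sum\delta_i\lambda_q(\varepsilon_i/b_P).
\]
The vectors $\lambda_q(\varepsilon_i/b_P)$ span the whole free $T_P$-module in which they lie. So for a nonzero polynomial $f$ over $F_P$, the polynomial $f(\lambda_q(t_c)+\sum Y_i\lambda_q(\varepsilon_i/b_P))$ is nonzero in $\kappa(P)[Y]$. By Lemma \ref{lem:lacunary}(1), the set of $c$ for which $f$ vanishes at the residue of $\lambda_q(t_c)$ is discrete. Now apply Lemma \ref{lem:cover}, letting $P$, $q$ and $f$ vary.
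\end{proof}

\section{Excellent precompletions in prime characteristic}\label{sec:domain}

In this section we prove Theorem \ref{thmC}. We recognize precompletions by Heitmann's criterion.

\begin{proposition}\label{prop:heitmann}\cite[Proposition 1]{Hei94}
Suppose that $A\subseteq T$ is quasi-local with maximal ideal $A\cap\fm$, surjects onto $T/\fm^2$, and satisfies $IT\cap A=I$ for all finitely generated ideals $I$. Then $A$ is Noetherian and $\wh A=T$.
\end{proposition}

The main step is to find a large field inside the total ring of fractions. It will be used again in Section \ref{sec:ufd}, so we include equal characteristic zero. Recall that an extension $E/L$ of fields of characteristic $p$ is separable exactly when $\Omega_L\otimes E\to\Omega_E$ is injective \cite[Theorem 26.6]{Mat86}.

\begin{proposition}\label{prop:dense}
Let $S$ be a reduced complete local ring of positive dimension containing a field, and assume that $S$ is equidimensional in case (F). Let $Q(S)=\prod\kappa(P)$ be its total ring of fractions, where $P$ runs over the minimal primes. In characteristic zero, let $L_0$ be a coefficient field of $S$. In characteristic $p$, let $L_0\subseteq Q(S)$ be a countable field over which each $\kappa(P)$ is separable. Then there is a field $L$ with $L_0\subseteq L\subseteq Q(S)$ such that
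\begin{enumerate}
\item each $\kappa(P)$ is separable over $L$, and in case (F) some $p$-basis of $L$ is a $p$-basis of every $\kappa(P)$;
\item $L$ meets $u+aS$ for all $u\in Q(S)$ and $a\in Q(S)^\times$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $k$ be the residue field and $x$ a nonzerodivisor in the maximal ideal. In case (F), the degree $[\kappa(P):\kappa(P)^p]=p^{\dim S}[k:k^p]$ does not depend on $P$. Extend a $p$-basis of $L_0$ to a $p$-basis of each $\kappa(P)$, obtaining a tuple $w$ in $Q(S)$. The new elements are algebraically independent over $L_0$ in each factor \cite[Theorem 26.8]{Mat86}. So $L_0(w)$ is a subfield of $Q(S)$ with $p$-basis $w$, and we replace $L_0$ by it. Now $L_0$ satisfies (1) in all cases.

There are at most $|S|$ cosets in (2), we may assume $a\in S$, and (1) passes to unions of chains. By transfinite induction it suffices to prove the following. If $L$ satisfies (1) and is generated over $L_0$ by a small set, then some countably generated extension of $L$ satisfies (1) and meets a given coset $u+aS$.

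We first find $t\in u+aS$ which is generic over $L$ in every $\kappa(P)$. In characteristic $p$ this is Lemma \ref{lem:generic}. In characteristic zero, $k[[x]]$ contains $|S|$ elements algebraically independent over $k$. Indeed, this is clear if $|k|<|S|$, and otherwise one can take $\exp(cx)$ for $c$ in a $\mathbb{Q}$-basis of $k$. Since $k[[x]]$ embeds in each $\kappa(P)$, all but a small number of these elements $\tau$ give a generic $t=u+a\tau$.

The ring $L[\lambda_q(t)]$ is a polynomial ring which embeds in each $\kappa(P)$, so its fraction field lies in $Q(S)$. Let $L'$ be the union of these fields over all $q$. In case (N), $dt$ is not in the span of $dL$ in $\Omega_{\kappa(P)}$, so $\kappa(P)$ is separable over $L'=L(t)$. In case (F), applying $\lambda_p$ to an entry of $\lambda_q(t)$ gives entries of $\lambda_{pq}(t)$. Thus $L'=L'^p(w)$, and $w$ is a $p$-basis of $L'$. In every case $L'$ satisfies (1).
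\end{proof}

The obstructions in case (F) come from the following fact, which goes back to Kunz.

\begin{lemma}\label{lem:kunz}
A quasi-excellent local domain $A$ with $F$-finite completion $T$ is $F$-finite. Hence it is excellent and is a quotient of a regular ring.
\end{lemma}

\begin{proof}
The generic formal fiber is geometrically reduced, so $T\otimes_AA^{1/p}$ is reduced. Elements of the kernel of its map to $T^{1/p}$ have $p$th power zero, so this map is injective. Thus $T\otimes_AA^{1/p}$ is a finite $T$-module, and $A^{1/p}$ is a finite $A$-module by faithful flatness. The remaining assertions are \cite[Theorem 2.5]{Kun76} and \cite[Remark 13.6]{Gab04}.
\end{proof}

\begin{theorem}\label{thm:domain}
A complete local ring $T$ of prime characteristic is the completion of an excellent local domain if and only if it is reduced and equidimensional. It is the completion of a quasi-excellent local domain if and only if it is reduced and is either equidimensional or not $F$-finite.
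\end{theorem}

\begin{proof}
The first statement follows from the second. The conditions of the second are necessary by Lemma \ref{lem:kunz}, since a quasi-excellent local domain has reduced completion. For sufficiency we may assume $\dim T\geq1$. Apply Proposition \ref{prop:dense} with $L_0=\F_p$, and let $A=L\cap T$. This is a quasi-local domain with maximal ideal $A\cap\fm$. For each nonzerodivisor $b\in\fm$ it surjects onto $T/bT$, and it contains an associate of $b$ because it meets $b+b^2T$. It follows that $A$ surjects onto $T/\fm^2$, that $\Frac A=L$, and that $T\otimes_AL=Q(T)$.

Let $I=(a_1,\dots,a_r)A$ with $a_1\neq0$, and suppose $c=\sum a_it_i\in A$ with $t_i\in T$. Choose $s_i\in A$ congruent to $t_i$ modulo $a_1T$. Then $c-\sum a_is_i\in a_1T\cap L=a_1A$, so $c\in I$. By Proposition \ref{prop:heitmann}, $A$ is Noetherian with completion $T$. For each nonzero prime $\fp$ we have $A/\fp=T/\fp T$, so the formal fiber at $\fp$ is $\kappa(\fp)$. The generic formal fiber $Q(T)$ is a product of separable extensions of $L$. Hence $A$ is quasi-excellent.
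\end{proof}

\subsection{A quasi-excellent \texorpdfstring{$F$}{F}-pure domain which is not catenary}
The noncatenary splinter of \cite{LS24} has completion $T=k[[x,y,z,w]]/(xy,xz)$. Whether this ring is the completion of a quasi-excellent domain depends on $k$.

\begin{corollary}
For a field $k$ of characteristic $p$, the ring $T$ above is the completion of a quasi-excellent domain if and only if $[k:k^p]=\infty$. In that case the domain can be chosen to be $F$-pure and noncatenary.
\end{corollary}

\begin{proof}
The first claim is Theorem \ref{thm:domain}. The domain $A$ constructed there inherits $F$-purity from $T$ by faithful flatness, and its nonzero primes correspond to the nonminimal primes of $T$. So $(y,z,w)$ gives a prime of height one and coheight one, while $\dim A=3$.
\end{proof}

\section{Excellent UFD precompletions of a complete normal ring}\label{sec:ufd}

We now turn to Theorem \ref{thmB}. We first deal with the primes containing one element $x$ by passing to a large subfield $M$ of $\Frac T$. We then work inside $M$ to control the other primes of height one.

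\begin{setting}\label{setting}
Let $T$ be a complete normal local domain of dimension $d\geq2$ with fraction field $Q$, and let $G\subseteq\Cl(T)$ satisfy the conditions of Theorem \ref{thmB}. In mixed characteristic let $x=p$, and fix a partition of its minimal primes into blocks as in that theorem.

If $T$ contains a field, then by \cite[Satz 2.1]{Fle77} there is an $x\in\fm$ lying in the symbolic square of no nonmaximal prime. Its minimal primes form a single block, as witnessed by $\F_p[x]_{(x)}$ in characteristic $p$, and by $k[x]_{(x)}$ for a fixed coefficient field $k$ in characteristic zero.

From now on the word block refers to these chosen blocks. For each of them, $D_B=\sum_{P\in B}P$ has class in $G$. Write $v_P$ for the valuation of a height one prime $P$. A nonzero ideal $J$ is \emph{balanced} if $v_P(J)$ is constant on each block. Let $\cX$ be the set of height one primes not containing $x$. In case (F), write $[Q:Q^p]=p^n$, so that $n\geq d\geq2$.
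\end{setting}

\begin{lemma}\label{lem:ambient}
There is a subfield $M\subseteq Q$ with the following properties.
\begin{enumerate}
\item $M\cap T$ is $x$-adically closed and contains $x$. In equal characteristic zero it contains $k$.
\item For each block $B$, the restriction of $v_P$ to $M$ is the same for all $P\in B$. It has value group $\Z$, and $\kappa(P)$ is separable over its residue field.
\item Let $J$ be balanced and $u\in T$. If for each block $B$ there is an $a_B\in M$ with $u-a_B\in JT_P$ for all $P\in B$, then $M$ meets $u+J$. Moreover $M\cap J$ is $\fm$-adically dense in every balanced $J$, and $M=\Frac(M\cap T)$.
\item In case (F), $M$ contains a $p$-basis of $Q$. For every such $p$-basis $w$, the field $M$ is closed under the maps $\lambda_q^w$, and $dw_1\wedge\dots\wedge dw_n$ has the same order at all minimal primes of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be the DVR witnessing that $B$ is a block. In mixed characteristic, we replace $V$ by a countable elementary subring containing a uniformizer. This is again a DVR, and the original residue field is separable over the new one, because linear independence over $p$th powers is a first-order property.

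Apply Proposition \ref{prop:dense} to $S_B=T/\bigcap_{P\in B}P$ and the residue field $L_0$ of $V$, obtaining $L_B\subseteq\prod_{P\in B}\kappa(P)$. There is a complete DVR $V_B\supseteq V$ with the same uniformizer $\pi_B$ and with residue field $L_B$. Since $L_B/L_0$ is separable, $V_B$ is formally smooth over $V$ \cite[Theorems 29.1 and 28.10]{Mat86}. The inclusion of $L_B$ therefore lifts to an embedding of $V$-algebras $V_B\subseteq\prod_{P\in B}\wh{T_P}$. Let $M$ consist of those $t\in Q$ whose image in $\prod_{P\in B}\Frac\wh{T_P}$ lies in $\Frac V_B$ for every $B$. Each $\Frac V_B$ is closed, so (1) holds.

We prove the first claim of (3), allowing more generally $u\in Q$ and $a_B\in\Frac V_B$ with $u-a_B\in J\wh{T_P}$. Let $\fr=\sqrt{xT}$. It suffices to find $j\in J$ such that $(u+j,\fr J)$ satisfies the same hypothesis. Indeed, iterating gives a sequence $u_i$ with $u_{i+1}-u_i\in\fr^iJ$, whose limit lies in $u+J$ and in every $\Frac V_B$.

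Let $n_B=v_P(J)$ for $P\in B$. Choose $e_B\in J$ with $v_P(e_B)=n_B$ on $B$ and $v_P(e_B)>v_P(J)$ on the other blocks. Division by $\pi_B^{n_B}$ followed by reduction is a $T$-linear map
\[
\rho_B:\prod_{P\in B}J\wh{T_P}\to Q(S_B),
\]
and $\rho_B(e_B)$ is a unit. By Proposition \ref{prop:dense}(2) there is a $j_B\in e_BT$ with $\rho_B(u+j_B-a_B)\in L_B$. Lift this element to $l_B\in V_B$. Then $j=\sum j_B$ works, with $a_B$ replaced by $a_B+\pi_B^{n_B}l_B$.

Applying the claim to $u\in J$ and the ideals $\fm^NJ$ shows that $M\cap J$ is dense in $J$. The ideal of denominators of an element of $M$ is balanced, so $M=\Frac(M\cap T)$. This proves (3). Weak approximation in $Q$, followed by the claim for $J=x^NT$, shows that $M$ is dense in each $\Frac V_B$. This proves (2).

In case (F), the dense subring $M\cap T$ generates $T$ over $T^p$, so $M$ contains a $p$-basis $w$ of $Q$. Any such $w$ is a $p$-basis of each $\Frac\wh{T_P}$. By Proposition \ref{prop:dense}(1), $x$ together with lifts of a $p$-basis of $L_B$ forms a common $p$-basis $w'$ of $V_B$ and of all $\wh{T_P}$. Counting elements, $w$ is also a $p$-basis of $\Frac V_B$. Uniqueness of coordinates now shows that $M$ is closed under $\lambda_q^w$. Finally, the order in (4) is the valuation of $\det(\partial w/\partial w')\in\Frac V_B$.
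\end{proof}

Fix such an $M$, and choose all lifts $[c]$ in $M\cap T$, with $[c]=c$ in equal characteristic zero. For balanced $J$ we may take $T_0=M\cap T$ in Lemma \ref{lem:generic}.

\begin{definition}
Let $K\subseteq M$ be a subfield, let $P\in\cX\cup\{0\}$, and put $O=K\cap T_P$. We call $P$ \emph{visible} in $K$ if $O\neq K$, in which case $O$ is a DVR. We call $K$ \emph{clean at $P$} if, according to the case:
\begin{itemize}
\item[(Z)] either $P$ is not visible, or $O$ contains a uniformizer of $T_P$;
\item[(N)] $\Omega_O\otimes\kappa(P)\to\Omega_{T_P}\otimes\kappa(P)$ is injective;
\item[(F)] $K$ contains a $p$-basis $w$ of $T_P$ and is closed under the maps $\lambda_q^w$.
\end{itemize}
If $K$ is clean at $0$ and $t\in M$, we put $K\langle t\rangle=\bigcup_qK(\lambda_q(t))\subseteq M$, using a $p$-basis of $K$ in case (F).
\end{definition}

The primes visible in a small field form a small set. In case (F) we will use three further observations.
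\begin{itemize}
\item $K(\lambda_q(t))$ is the smallest field $E\supseteq K$ for which $t$ lies in the compositum $E^qK$. So it depends only on $q$ and the field $K(t)$.
\item As in Proposition \ref{prop:dense}, $K\langle t\rangle$ has the same $p$-basis as $K$. So it is clean wherever $K$ is.
\item If $K$ is clean at $P$, then $O$ has a $p$-basis and $T_P=T_P^p[O]$. So every $p$-basis of $O$ is one of $T_P$.
\end{itemize}

\begin{lemma}\label{lem:gauss}
Let $K\subseteq M$ be clean at $0$ and at $P\in\cX\cup\{0\}$, and let $O=K\cap T_P$.
\begin{enumerate}
\item The homomorphism $O\to T_P$ is regular.
\item Let $t\in M\cap T_P$ be generic over the residue field of $O$, with respect to a $p$-basis of $O$ in case (F). Then $K(\lambda_q(t))\cap T_P$ is the localization of the polynomial ring $O[\lambda_q(t)]$ at the extension of the maximal ideal of $O$, and $K\langle t\rangle$ is clean at $P$.
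\end{enumerate}
\end{lemma}

\begin{proof}
(1) In case (Z) the field $\kappa(P)$ has characteristic zero, and the claim is clear. In characteristic $p$ the map $\Omega_O\otimes\kappa(P)\to\Omega_{T_P}\otimes\kappa(P)$ is injective; in case (F) both sides have basis $dw$. For a regular local algebra over a field $O$, this injectivity is equivalent to geometric regularity \cite[Tag 07E5]{Stacks}. If $O$ is a DVR, compare the exact sequences
\[
0\to\fn/\fn^2\to\Omega_R\otimes R/\fn\to\Omega_{R/\fn}\to0
\]
for the local rings $(R,\fn)$ given by $O$ and $T_P$. After tensoring with $\kappa(P)$, the left map is injective, hence bijective, and so the right map is injective. Thus the ramification index is one and the residue extension is separable. The extension $Q/K$ is separable since $K$ is clean at $0$.

(2) A polynomial over $O$ with a unit coefficient takes a unit value at $\lambda_q(t)$. This gives the first claim, and cleanness in case (Z). In case (N) the module of differentials acquires a free summand generated by $dt$, whose image in $\Omega_{\kappa(P)}$ is outside the span of $dO$. Case (F) was noted above.
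\end{proof}

We come to the Bertini theorem. It strengthens Lemma \ref{lem:generic} by controlling all primes of $\cX$ at once.

\begin{proposition}\label{prop:bertini}
Let $K\subseteq M$ be small and clean at $0$, let $u\in M\cap T$, and let $J$ be balanced. Let $\Sigma\subseteq\cX$, and assume for every $P\in\cX\setminus\Sigma$ that $K\subseteq T_P$, that $K$ is clean at $P$, and that $J\not\subseteq P$.

For $P\in\Sigma$ fix $a_P,b_P\in Q$ with $u+JT_P=a_P+b_PT_P$, a subfield $F_P\subseteq\kappa(P)$, and in case (F) a $p$-basis of $T_P$. Assume that $\bigsqcup F_P$ is small. For $P=0$ and for $P\notin\Sigma$, use $a_P=0$, $b_P=1$, $F_P=K$ and a $p$-basis of $K$. Then for each $r$ there are $t_1,\dots,t_r\in M\cap(u+J)$ such that:
\begin{enumerate}
\item for $P\in\Sigma\cup\{0\}$, each $t_i'=(t_i-a_P)/b_P$ is generic over the field generated by $F_P$ and the residues of all $\lambda_q(t'_j)$ with $j<i$;
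\item for $P\in\cX\setminus\Sigma$, the field $K\langle t_1\rangle\cdots\langle t_r\rangle$ is clean at $P$, and $(\lambda_q(t_1),\dots,\lambda_q(t_r))$ has defect at most one over $K$ for every $q$.
\end{enumerate}
\end{proposition}

\begin{proof}
It is enough to treat $r=1$. Indeed, having chosen $t_1$, apply induction to $K\langle t_1\rangle$. For $P\in\Sigma$, enlarge $F_P$ by the residues of all $\lambda_q(t_1')$. Add to $\Sigma$ the other primes visible in $K\langle t_1\rangle$, taking $F_P$ to be the residue field of $K\langle t_1\rangle\cap T_P$. At the added primes the later elements contribute no defect, and they preserve cleanness by Lemma \ref{lem:gauss}. At the remaining primes $t_1$ contributes no defect. In the rest of the proof, ``$P\notin\Sigma$'' means $P\in\cX\setminus\Sigma$.

\smallskip
\emph{Case (F).} Cleanness is automatic. Let $t_c=u+\sigma(c)$, with $\sigma$ as in case (F) of Lemma \ref{lem:generic}. We saw there that (1) fails only on a small family of discrete sets. A prime of height at least two in a polynomial ring $K[X]$ contains two coprime polynomials $f,g$. By Lemma \ref{lem:cover}, it suffices to show for each $q$ and each such pair that
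\[
Z=\{c\mid f(\lambda_q(t_c)),\,g(\lambda_q(t_c))\in PT_P\text{ for some }P\notin\Sigma\}
\]
is discrete. Fix $c$. Let $\tilde f,\tilde g\in Q[Y]$ be obtained by substituting $X=\lambda_q(t_c)+\sum Y_i\lambda_q(\varepsilon_i)$, with the $\varepsilon_i$ of \eqref{eq:difference}. For $P\notin\Sigma$ and for $P=0$, the linear part of this substitution is surjective over $T_P$. Hence $T_P[Y]/(\tilde f,\tilde g)$ is a polynomial ring over $T_P\otimes_KK[X]/(f,g)$, and in particular is a free $T_P$-module. It follows that $I=(\tilde f,\tilde g)Q[Y]\cap T[Y]$ has height at least two, and that $IT_P[Y]=(\tilde f,\tilde g)T_P[Y]$.

If $c'\in Z$ first differs from $c$ at a large index $m$, then every element of $I$ vanishes modulo some $P\notin\Sigma$ at the $m$-lacunary tuple $\delta$ of \eqref{eq:difference}. Lemma \ref{lem:lacunary}(2) bounds $m$.

\smallskip
In the other two cases the condition on the defect is vacuous for $r=1$. For $t\in T$ transcendental over $K$ and $P\notin\Sigma$, the ring $K(t)\cap T_P$ is a localization of $K[t]$.

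\smallskip
\emph{Case (N).} For $P\notin\Sigma$, let $W_P$ be the quotient of $\Omega_{T_P}\otimes\kappa(P)$ by the span of $dK$. Condition (2) asks that $dt\neq0$ in every $W_P$.

We first note that a small field $K'$ which is clean at $0$ is contained in $T_P$ and clean at $P$ for all $P$ outside a small set. Let $y$ be a finite part of a $p$-basis of $K'$, and choose $h\neq0$ with $y\subseteq T_h$. Then $T_h[Y]/(Y_i^p-y_i)_i$ is an excellent domain, so it is regular over all but finitely many $P\in\cX$. If $P$ is not one of these and is not visible in $K'$, then $T_P\otimes_{\F_p(y)}\F_p(y)^{1/p}$ is regular. By \cite[Tag 07E5]{Stacks}, $T_P$ is then geometrically regular over $\F_p(y)$ and the $dy_i$ are independent in $\Omega_{T_P}\otimes\kappa(P)$. Letting $y$ vary proves the assertion.

Use Lemma \ref{lem:generic} to choose $t_0\in M\cap(u+J)$ satisfying (1). Applying the assertion to $K(t_0)$, the set $\Sigma'$ of $P\notin\Sigma$ with $dt_0=0$ in $W_P$ is small. Choose $j\in M\cap J$ generic over $K(t_0)$ at $0$ and generic over $K$ at each $P\in\Sigma'$. Then $dt_0$ and $dj$ do not both vanish in any $W_P$. By the assertion for $K(t_0,j)$, they are linearly independent outside a small set of $P$.

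Now put $t=t_0+\tau^pj$, so that $dt=dt_0+\tau^p\,dj$. Each prime in that small set rules out at most one residue of $\tau$. For $P\in\Sigma\cup\{0\}$, at most one residue of $\tau$ puts the residue of $(t-a_P)/b_P$ in $\kappa(P)^p(F_P)$, since $\tau=0$ does not. Likewise at most $\max(|F_P|,\aleph_0)$ residues make it algebraic over $F_P$. The $|T|$ elements $\tau=\sum[c_m]x^m$ of $M$ are distinct modulo each of these primes, so one of them works.

\smallskip
\emph{Case (Z).} Condition (2) asks that $g(t)\notin P^2T_P$ for all irreducible $g\in K[X]$ and all $P\notin\Sigma$. The ring $T$ is finite over $V[[y_2,\dots,y_d]]$, where $V$ is $k[[x]]$ or a Cohen ring. Extending $\partial/\partial y_2$ to $Q$ and clearing denominators gives a nonzero derivation $\partial:T\to T$ which kills $V$. We extend it to an algebraic closure of $Q$. By density there is a $y\in M\cap T$ with $\partial y\neq0$.

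Choose $0\neq j\in M\cap J$. We may add to $\Sigma$ the primes of $\cX$ containing $j$, since for the added primes (1) implies (2). Choose $t_0\in M\cap(u+J)$ satisfying (1). Put $t_c=t_0+j\sigma(c)$, where in \eqref{eq:series} we take $\varepsilon_1=1$, $\varepsilon_2=y$ and $\varepsilon_i=0$ for $i>2$. Suppose that $c,c'$ first differ at $m$, and let $\delta=\sigma(c')-\sigma(c)$. Then $\delta\in x^{\nu(m,1)}T^\times$. Also $\partial[a]_m\in x^{\nu(m+1,1)}T$ for every $a\in k$, so for $m\geq2$,
\begin{equation}\label{eq:derivative}
\partial\delta\in x^{\nu(m,2)}(\partial y)T^\times+x^{\nu(m+1,1)}T .
\end{equation}
In particular $\partial\delta\neq0$ when $m$ is large. For $P\in\Sigma\cup\{0\}$, the residue of $(t_c-a_P)/b_P$ is either always that of $(t_0-a_P)/b_P$ or an injective function of $c$. So (1) fails only for a small set of $c$.

Fix $g$. For each root $\theta$ of $g$, the set $Z_\theta$ of $c$ with $\partial((\theta-t_c)/j)=0$ is discrete, since two of its members have $\partial\delta=0$. By Lemma \ref{lem:cover}, it remains to show that
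\[
Z=\Bigl\{c\notin\textstyle\bigcup_\theta Z_\theta\Bigm| g(t_c)\in P^2T_P\text{ for some }P\notin\Sigma\Bigr\}
\]
is discrete. Fix $c\in Z$ and put $\Phi(Y)=g(t_c+jY)$. Let $\Phi'$ be its derivative in $Y$, let $\Phi^\partial$ be obtained by applying $\partial$ to its coefficients, and set
\[
I'=(\Phi,\ \Phi^\partial+\Phi'U)\,Q[Y,U]\cap T[Y,U].
\]
The common zeros of these two polynomials are the points $(\varphi,\partial\varphi)$ with $\varphi=(\theta-t_c)/j$. So the minimal primes of $I'$ have height two and do not contain $U$. Therefore $I=I'|_{U=0}\subseteq T[Y]$ has height at least two. For $P\notin\Sigma$, the ring $T_P[Y]/(\Phi)\cong T_P\otimes_KK[X]/(g)$ is free over $T_P$, and $\Phi'$ is a unit in it. Hence the same two polynomials generate $I'T_P[Y,U]$.

Let $c'\in Z$ first differ from $c$ at $m\geq2$, with $\Phi(\delta)=g(t_{c'})\in P^2T_P$. Applying $\partial$ gives $\Phi^\partial(\delta)+\Phi'(\delta)\partial\delta\in PT_P$. Thus $I'$ vanishes modulo $P$ at $(\delta,\partial\delta)$. By \eqref{eq:derivative}, $f(\delta)\in P+x^{\nu(m,2)}T$ for all $f\in I$. Since $\nu(m,2)\geq m\nu(m,1)$, Lemma \ref{lem:lacunary}(2) bounds $m$.
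\end{proof}

We next keep track of divisor classes. The following notion takes the place of Heitmann's N-subrings.

\begin{definition}
Let $K\subseteq M$ be a subfield. To each DVR $O$ of the form $K\cap T_P$ with $P\in\cX$, with uniformizer $\pi$, associate the divisor
\[
D_O=\sum_{P\in\cX,\ K\cap T_P=O}v_P(\pi)\,P .
\]
We call $K$ \emph{$G$-bounded} if every $D_O$ has class in $G$. A \emph{$G$-subfield} is a $G$-bounded subfield of $M$ which is clean at all $P\in\cX\cup\{0\}$.
\end{definition}

For $f\in M^\times$, let $\dv_\cX(f)$ be the part of $\dv(f)$ supported on $\cX$. It differs from $\dv(f)$ by a combination of the $D_B$, so its class lies in $G$.

\begin{lemma}\label{lem:bounded}
\leavevmode
\begin{enumerate}
\item The union of a chain of $G$-bounded fields is $G$-bounded, and the union of a chain of $G$-subfields is a $G$-subfield.
\item Let $K\subseteq M$ be the fraction field of a UFD $R$. Suppose that each DVR $O=K\cap T_P$ with $P\in\cX$ either has $[D_O]\in G$ or equals $R_{(f)}$ for a prime element $f$. Then $K$ is $G$-bounded.
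\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $K$ be the union and let $\pi$ be a uniformizer of $O=K\cap T_P$. Only finitely many $P'$ have $v_{P'}(\pi)>0$. Some member $K'$ of the chain contains $\pi$ and, for each such $P'$ with $K\cap T_{P'}\neq O$, an element showing that these two rings differ. Then $D_O=D_{O\cap K'}$. Cleanness clearly passes to unions.

(2) If $O=R_{(f)}$, then $\dv_\cX(f)$ is the sum of $D_O$ and a combination of divisors $D_{O'}$ of the first kind.
\end{proof}

We need a $G$-subfield to start from. This is the only step of the construction in which the canonical class appears.

\begin{lemma}\label{lem:base}
There is a countable $G$-subfield.
\end{lemma}

\begin{proof}
In cases (Z) and (N) take the prime field. In case (F), let $w\subseteq M$ be a $p$-basis of $Q$. It is a $p$-basis of $T_P$ for all but finitely many $P\in\cX$. Apply Proposition \ref{prop:bertini} to $\F_p(w)$ with $u=0$, $J=T$, $a_P=0$ and $b_P=1$. Here $\Sigma$ consists of these finitely many primes and the visible ones, and $F_P$ is generated by the residues of some $p$-basis of $T_P$. We obtain $z_0,\dots,z_n\in M\cap T$ with the following property. For each $P\in\cX\cup\{0\}$ there are a $p$-basis $w_P$ of $T_P$, and a field $F_P$ containing its residues, such that
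\begin{equation}\label{eq:defect}
\bigl(\lambda^{w_P}_q(z_0),\dots,\lambda^{w_P}_q(z_n)\bigr)\text{ has defect at most $1$ over $F_P$, and defect $0$ if $P=0$.}
\end{equation}
Let $z^{(i)}$ be the $n$-tuple obtained by omitting $z_i$.

We claim that $z^{(0)}$ or $z^{(1)}$ is a $p$-basis of $T_P$. Write $w$ for $w_P$, let $\lambda_p(z_j)=(z_{j,\alpha})$, and let $e_l$ denote a standard basis vector. Then
\[
\frac{\partial z_j}{\partial w_l}=z_{j,e_l}^p+\sum_{|\alpha|\geq2}\alpha_l\,z_{j,\alpha}^p\,w^{\alpha-e_l}.
\]
Regard the right sides as polynomials over $F_P$ in indeterminates $z_{j,\alpha}$. Together with the $z_{j,\alpha}$ for $|\alpha|\neq1$, they generate a polynomial subring over which the full polynomial ring is finite and free. So two distinct maximal minors of this $(n+1)\times n$ matrix generate an ideal of height two, as they do for a generic matrix. By \eqref{eq:defect} they cannot both vanish at $P$, which proves the claim. At $P=0$ neither vanishes, so both tuples are $p$-bases of $Q$.

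Fix $q$, and for $i=0,1$ let $R_i=\F_p[z^{(i)},\lambda_q^{z^{(i)}}(z_i)]\subseteq M$. Let $E=\Frac R_0$. The field $E^q(z^{(0)})$ contains $z_0$ and has degree $q^n$ over $E^q$. The monomials in $z^{(1)}$ with exponents less than $q$ are independent, so they are a basis of it. Hence $R_1\subseteq E$. By symmetry, $R_0$ and $R_1$ have the same fraction field, which we call $K_q$.

Suppose that $z^{(i)}$ is a $p$-basis of $T_P$, so that $R_i\subseteq T_P$. To the $n+q^n$ generators of $R_i$ add the $n(q^n-1)$ entries of nonzero index of the $\lambda_q^{w_P}(z_j)$ with $j\neq i$. The resulting tuple has the same length as the one in \eqref{eq:defect}, and the entries of the latter are integral over the ring generated by this tuple and $w_P$. So the generators of $R_i$ have defect at most one over $\F_p$, and defect zero when $P=0$. Thus $R_i$ is a polynomial ring, and $K_q\cap T_P$ is its localization at a prime of height at most one.

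Write $\lambda_q^{z^{(1)}}(z_1)=(y_\alpha)$, where $\alpha=(\alpha_0,\alpha_2,\dots,\alpha_n)$. Then
\[
\eta:=dz_1\wedge dz_2\wedge\dots\wedge dz_n=h\,dz_0\wedge dz_2\wedge\dots\wedge dz_n,\qquad h=\sum_{\alpha_0>0}\alpha_0\,y_\alpha^q\,(z^{(1)})^{\alpha-e_0}.
\]
The polynomial $h-y_{e_0}^q$ does not involve $y_{e_0}$. It is not a $p$th power, because it contains the monomial $y_{e_0+e_2}^qz_2$. So $h$ is irreducible in $R_1$.

If $z^{(0)}$ is a $p$-basis of $T_P$, then $\eta$ has order zero at $P$ and $v_P(h)\leq0$. At every other $P\in\cX$, the order of $\eta$ is $v_P(h)>0$, which forces $K_q\cap T_P=(R_1)_{(h)}$. So these other primes all give the same ring $O$, and $D_O$ is the part of $\dv(\eta)$ supported on $\cX$. By Lemma \ref{lem:ambient}(4), the rest of $\dv(\eta)$ is a multiple of $\dv(x)$. Moreover $\bigwedge^n\Omega_T\cong\omega_T$ on the regular locus, by the conormal sequence for a presentation of $T$ as a quotient of a power series ring. Therefore $[D_O]$ is the canonical class, which lies in $G$. Lemma \ref{lem:bounded}(2) with $R=R_0$ shows that $K_q$ is $G$-bounded.

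The field $\bigcup_qK_q=\F_p(z^{(0)})\langle z_0\rangle$ is thus $G$-bounded. It is countable, has $p$-basis $z^{(0)}$, and contains a $p$-basis of every $T_P$. So it is a $G$-subfield.
\end{proof}

Call a coset $u+J$ \emph{$K$-admissible} if $u\in M\cap T$, the ideal $J$ is balanced, and for each $P\in\cX$ we have $u+JT_P=a_P+b_PT_P$ with $a_P,b_P\in K$ depending only on the ring $K\cap T_P$. The next two lemmas are the inductive steps of the construction.

\begin{lemma}\label{lem:coset}
Let $K$ be a small $G$-subfield and let $u+J$ be $K$-admissible. Then some $G$-subfield countably generated over $K$ meets $u+J$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of visible primes. Admissibility forces $JT_P=T_P$ for $P\in\cX\setminus\Sigma$. For $P\in\Sigma$, let $F_P$ be the residue field of $O=K\cap T_P$, and in case (F) use a $p$-basis of $O$ depending only on $O$. Let $t$ be given by Proposition \ref{prop:bertini}. By that proposition and Lemma \ref{lem:gauss}, $K\langle t\rangle$ is clean everywhere.

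Fix $q$ and let $K'$ be the fraction field of the polynomial ring $R=K[\lambda_q(t)]$. For $P\in\Sigma$, apply Lemma \ref{lem:gauss}(2) to $(t-a_P)/b_P$. It shows that $O'=K'\cap T_P$ is determined by $O$ and has the same uniformizer, so $D_{O'}=D_O$. For $P\notin\Sigma$, the bound on the defect shows that $K'\cap T_P$ is the localization of $R$ at a prime of height at most one. Lemma \ref{lem:bounded} completes the proof.
\end{proof}

\begin{lemma}\label{lem:class}
Let $K$ be a small $G$-subfield and let $g\in G$. Then some $G$-subfield countably generated over $K$ contains an element whose divisor of poles has class $-g$ modulo the classes $[D_B]$.
\end{lemma}

\begin{proof}
Choose an effective divisor $D$ of class $g$ supported on $\cX$, and let $J=T(-D)$. Let $\Sigma$ consist of the visible primes and the components of $D$. For $P\in\Sigma$ take $a_P=0$ and a generator $b_P$ of $JT_P$, and take $F_P$ and the $p$-basis as in Lemma \ref{lem:coset}. Proposition \ref{prop:bertini} gives two elements $s_0,s_1\in M\cap J$. Put $t=s_1/s_0$.

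For $P\in\cX\cup\{0\}$ write $s_i'=s_i/b_P$. Suppose that $s_0'$ is a unit of $T_P$. Since $s_1'=s_0't$, the entries of $\lambda_q(s_1')$ are polynomials over $K\cap T_P$ in $\lambda_q(s_0')$ and $\lambda_q(t)$. So the defect of $\lambda_q(t)$ over $F_P$ is at most that of $(\lambda_q(s_0'),\lambda_q(s_1'))$. The same holds for $1/t$ if $s_1'$ is a unit.

For $P\in\Sigma\cup\{0\}$ both $s_i'$ are units, and it follows that $t$ is generic over $F_P$. (In case (N), note also that the residue of $s_1'$ is not in $\kappa(P)^p(F_P,s_0')$.) As in Lemma \ref{lem:coset}, $K\langle t\rangle$ is clean at these primes, and they contribute only the old divisors $D_O$.

Let $P\in\cX\setminus\Sigma$ and $K'=K(\lambda_q(t))=K(\lambda_q(1/t))$. The defect is at most one, so one of $s_0,s_1$ is a unit at $P$. If $s_0$ is a unit, then $K'\cap T_P$ is the localization of $K[\lambda_q(t)]$ at a prime of height at most one. Otherwise it is the localization of the polynomial ring $K[\lambda_q(1/t)]$ at a height one prime containing $1/t$. But $1/t$ is irreducible in this ring: in case (F) it is $Y_0^q+\sum_{\alpha\neq0}w^\alpha Y_\alpha^q$, and the sum is not a $p$th power. So the poles of $t$ in $\cX$ all give the same ring $O$, and
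\[
D_O=\dv_\cX(s_0)-D.
\]
This divisor has class in $G$, and its class is $-g$ modulo the $[D_B]$. By Lemma \ref{lem:bounded}, $K\langle t\rangle$ is $G$-bounded.

It remains to check cleanness at $P\notin\Sigma$ in cases (Z) and (N). By symmetry assume that $s_0$ is a unit. Then $O''=K(s_0,s_1)\cap T_P$ is the localization of $K[t,s_0]$ at a prime of height at most one. So a uniformizer of $O'=K(t)\cap T_P$, if there is one, is a uniformizer of $O''$, and $\Omega_{O'}\otimes O''\to\Omega_{O''}$ is split injective. Since $K(s_0,s_1)$ is clean at $P$, so is $K(t)$.
\end{proof}

We can now assemble the ring $A$.

\begin{theorem}\label{thm:class}
Let $T$ be a complete normal local domain and let $G\subseteq\Cl(T)$ be a subgroup. Then $T$ has an excellent precompletion $A$ with $\Cl(A)=G$ if and only if $G$ satisfies conditions (1) and (2) of Theorem \ref{thmB}.
\end{theorem}

\begin{proof}
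Suppose that $A$ exists. In case (F), Lemma \ref{lem:kunz} shows that $A$ has a canonical module, whose completion is $\omega_T$. This gives (1). In mixed characteristic, let $\fp$ be a minimal prime of $pA$. Since $A\to T$ is regular, the minimal primes of $\fp T$ form a block witnessed by $A_\fp$, and their sum is the divisor of $\fp T$. This gives (2).

For the converse, take $A=T$ if $\dim T\leq1$. Otherwise we are in Setting \ref{setting}. Make a list, indexed by the initial ordinal of cardinality $|T|$, which contains every element of $G$ and in which every coset of an ideal of $T$ appears cofinally often. Starting with Lemma \ref{lem:base}, construct a chain of $G$-subfields $K_\alpha$, taking unions at limit ordinals. If entry $\alpha$ is an element of $G$, obtain $K_{\alpha+1}$ from Lemma \ref{lem:class}. If it is a $K_\alpha$-admissible coset, use Lemma \ref{lem:coset}. Otherwise let $K_{\alpha+1}=K_\alpha$. Each $K_\alpha$ is small, since $|K_\alpha|\leq\max(|\alpha|,\aleph_0)$. The union $K$ is a $G$-subfield by Lemma \ref{lem:bounded}. Let $A=K\cap T$, which is quasi-local with maximal ideal $A\cap\fm$.

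The ring $A$ meets every coset which is $K_\alpha$-admissible for all large $\alpha$. In view of Lemma \ref{lem:ambient}(3), this gives:
\begin{itemize}
\item[(a)] $A\to T/J$ is onto for every ideal $J$ of height at least two;
\item[(b)] $A$ meets $u+x^NT$ for all $u\in M\cap T$ and all $N$.
\end{itemize}

\emph{The completion.} Let $a_1,\dots,a_r\in A$ be nonzero and let $c\in(a_1,\dots,a_r)T\cap A$. We show that $c\in(a_1,\dots,a_r)A$ by induction on $r$. If $r=1$, then $c/a_1\in K\cap T$. If $r>1$, the elements $t\in T$ with $c-a_1t\in(a_2,\dots,a_r)T$ form a coset $u+J$. For a height one prime $P$, let $i\geq2$ be the first index minimizing $v_P(a_i)$. Then
\[
u+JT_P=\begin{cases}T_P&\text{if }v_P(a_1)\geq v_P(a_i),\\ c/a_1+(a_i/a_1)T_P&\text{otherwise.}\end{cases}
\]
By Lemma \ref{lem:ambient}, $J$ is balanced and the coset meets $M$. So the coset is $K_\alpha$-admissible once $K_\alpha$ contains $c$ and the $a_i$. It therefore contains some $t\in A$, and induction applies to $c-a_1t$. By (a) and Proposition \ref{prop:heitmann}, $A$ is Noetherian and $\wh A=T$. It is normal, being the intersection of $T$ with a field.

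Also $\Frac A=K$. Indeed, for $f\in K^\times$ the ideal $J=\{s\in T\mid sf\in T\}$ is balanced, so $M\cap J$ has an element $u\notin\fm J$. Each $JT_P$ is generated by $1$ or $1/f$, so $u+\fm J$ is eventually admissible. Thus $A\cap J\neq0$.

\emph{Excellence.} If $\fp\subseteq A$ is a prime of height at least two, then $A/\fp=T/\fp T$ by (a), so its formal fiber is $\kappa(\fp)$. If $\fq\subseteq T$ is a prime of height at least two, then (a) for $J=\fm\fq$ shows that $\fq=(\fq\cap A)T$, so $\Height(\fq\cap A)\geq2$. The remaining formal fibers therefore consist of primes $P$ of height at most one, for which $A_{P\cap A}=K\cap T_P$. It suffices to see that $K\cap T_P\to T_P$ is regular for these $P$. For $P\in\cX\cup\{0\}$ this is Lemma \ref{lem:gauss}(1). If $x\in P$, then (b) and Lemma \ref{lem:ambient}(3) show that $K$ is $v_P$-adically dense in $M$. Regularity then follows from Lemma \ref{lem:ambient}(2) and the separability of $Q/K$. Since $T$ is equidimensional, $A$ is excellent.

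\emph{The class group.} Let $\fp\subseteq A$ be a height one prime. The ideal $\fp T$ is balanced, and the part of its divisor supported on $\cX$ is zero or $D_{A_\fp}$. Hence $\Cl(A)\subseteq G$. Conversely, the balanced ideal $T(-D_B)$ is generated by elements of $M$. It contains $x$, so by (b) with $N=2$ it is generated by elements of $A$. Thus $[D_B]\in\Cl(A)$. The divisor of poles of an element of $K$ also comes from $A$, so our use of Lemma \ref{lem:class} gives $G\subseteq\Cl(A)$.
\end{proof}

\begin{corollary}\label{cor:ufd}
A complete local ring is the completion of an excellent local UFD if and only if it is normal and satisfies conditions (1) and (2) of Theorem \ref{thmA}.
\end{corollary}

\begin{proof}
An excellent normal local ring has normal completion, and it is a UFD exactly when its class group vanishes. Take $G=0$ in Theorem \ref{thm:class}.
\end{proof}

\subsection{The obstruction in mixed characteristic}
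In the absence of wild ramification, the condition on blocks can be read off from the divisor of $p$.

\begin{corollary}\label{cor:tame}
Let $T$ be a complete normal local domain of mixed characteristic $(0,p)$. For $e\geq1$ let $D_e$ be the sum of the height one primes $P$ with $v_P(p)=e$. If $T$ is the completion of an excellent UFD, then every $D_e$ is principal. The converse holds if $D_e=0$ whenever $p$ divides $e$.
\end{corollary}

\begin{proof}
The number $v_P(p)$ is constant on any block, which gives the first claim. For the converse we may assume $\dim T\geq2$. We must show that the components $P$ of $D_e$ form a block when $p\nmid e$. The field $\kappa(P)$ is imperfect. Since $p\nmid e$, we can rescale a uniformizer $\pi_P$ of $T_P$ so that the residue of $u_P=p/\pi_P^e$ is not a $p$th power. That residue is then transcendental over $\F_p$, and $\kappa(P)$ is separable over the field it generates. The required DVR is $\Z[U]_{(p)}[\Pi]/(U\Pi^e-p)$, mapping to $T_P$ by $U\mapsto u_P$ and $\Pi\mapsto\pi_P$.
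\end{proof}

\begin{example}\label{ex:mixed}
Let $T=\Z_p[[a,b,c]]/(p-ac,\ ab-c^2)$. This is a hypersurface in a regular local ring with parameters $a,b,c$. It is normal because its associated graded ring $\F_p[a,b,c]/(ab-c^2)$ is a normal domain. We have $\dv(p)=3P+P'$ with $P=(a,c)$ and $P'=(b,c)$, and $P'$ is not principal. So $T$ is the completion of a UFD by \cite{Hei93}, but not of an excellent one.
\end{example}

\section{Excellent factorial splinters}\label{sec:splinter}

We return to the singularities studied in \cite{LS24}. A Noetherian domain is a \emph{splinter} if it is a direct summand of each of its module-finite extensions. In prime characteristic it is \emph{weakly $F$-regular} if all of its ideals are tightly closed.

\begin{theorem}\label{thm:splinter}
A complete local ring $T$ of prime characteristic is the completion of an excellent weakly $F$-regular UFD if and only if $T$ is weakly $F$-regular and is either Gorenstein or not $F$-finite. The same holds with the splinter property in place of weak $F$-regularity.
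\end{theorem}

\begin{proof}
Both properties descend from $T$ to any precompletion by faithful flatness. Both ascend from an excellent local ring to its completion, by \cite[Corollary 7.28]{HH94} and \cite[Theorem C]{DT23}. A complete local ring of prime characteristic with either property is normal and Cohen--Macaulay (see \cite[Remark 2.4.1]{DT23}), so it is quasi-Gorenstein only if it is Gorenstein. Now apply Corollary \ref{cor:ufd}.
\end{proof}

\begin{example}
Let $k$ have characteristic $p$, and let $T$ be the quotient of $k[[x_{ij}]]$ by the $2\times2$ minors of a generic $2\times3$ matrix. This ring is weakly $F$-regular and not Gorenstein. If $k$ is perfect, no excellent UFD has completion $T$. If $k=\F_p(t_1,t_2,\dots)$, then $T$ is the completion of an excellent weakly $F$-regular UFD. That ring is Cohen--Macaulay and not Gorenstein, so it has no canonical module. Non-Gorenstein Cohen--Macaulay UFDs were first constructed by Ogoma \cite{Ogo82}.
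\end{example}

\section{Questions}\label{sec:questions}

Our arguments leave the following points open.

\begin{question}
In dimension at least three, the rings of Theorem \ref{thm:class} have complete quotients of positive dimension and so are uncountable. If $k$ and $G$ are countable, can $A$ be chosen countable?
\end{question}

\begin{question}
Is there a description of the blocks of wildly ramified primes in terms of explicit invariants of the rings $\wh{T_P}$, extending Corollary \ref{cor:tame}?
\end{question}

\begin{question}
Which complete local rings are completions of Nagata UFDs?
\end{question}

\end{document}
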